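# Sharp heat kernel estimates for weighted fractional Laplacians and time-changed stable-like processes

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $d\ge1$, $0<\alpha<2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $W:\mathbb R^d\to(0,\infty)$ be Borel, with $\mu=W^{-1}dx$ locally finite. The operator $L=-W(-\Delta)^{\alpha/2}$ is the generator of the closure in $L^2(\mu)$ of
$$\mathcal E(u)=\frac{c_{d,\alpha}}2\iint\frac{(u(x)-u(y))^2}{|x-y|^{d+\alpha}}\,dx\,dy,\qquad u\in C_c^\infty(\mathbb R^d).$$
A *heat kernel* is a jointly continuous symmetric kernel $p(t,x,y)$ of $e^{tL}$ with respect to $\mu$ that satisfies the Chapman–Kolmogorov equation everywhere. When the spectrum is discrete, $\lambda_n$ and $\phi_n$ denote the eigenvalues and normalized eigenfunctions of $-L$.

### Previous work

For $d>\alpha$ and $W=(1+|x|)^\beta$, Wang [W] proved that $e^{tL}$ is compact exactly when $\beta>\alpha$. In that case he showed that $\phi_1\asymp\langle x\rangle^{\alpha-d}$, that $\lambda_n\asymp n^{\alpha/d}$, and that
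$$\sup_{x,y}\frac{p(t,x,y)}{(\phi_1(x)\phi_1(y))^{1\wedge\frac\beta{2\alpha}}}\asymp t^{-d/\alpha},\qquad 0<t\le1. \tag{1}$$
For $\alpha<\beta<2\alpha$ he also proved $p\le Ct^{-(d+\beta-2\alpha)/(\beta-\alpha)}\phi_1(x)\phi_1(y)$. These bounds contain no decay in $|x-y|$, and (1) is not a pointwise lower bound. He left the case $d\le\alpha$ open. To my knowledge these are the best heat kernel bounds available for this operator. Weyl asymptotics belong to the Birman–Solomyak theory [BS], and I claim nothing new about the counting function.

The general theory of stable-like heat kernels [CK, CKW, GHH, Mu] gives two-sided estimates when the jump kernel is comparable to $1/(\text{volume}\times\text{scale})$. The jump kernel of $L$ with respect to $\mu\otimes\mu$ is $cW(x)W(y)|x-y|^{-d-\alpha}$, which in general is not of that form. The recent work [CKSV] allows jump kernels that blow up, but there the space scale is $t^{1/\alpha}$ at every point.

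### New results

The first theorem determines the heat kernel up to constants throughout the range $\beta>\alpha$. It holds at all points and times, for every $d$ and $\alpha$. For $0<t\le1$ put
$$\chi(x,y)=\frac{|x-y|}{\langle x\rangle\langle y\rangle},\qquad \ell_t(x)=\langle x\rangle\wedge t^{-1/(\beta-\alpha)},\qquad b_t(x)=\big(t\,\ell_t(x)^{\beta-2\alpha}\big)^{1/\alpha}.$$
Put $h_t(x)=\langle x\rangle^{\alpha-d}$ if $d\ge\alpha$, and $h_t(x)=\ell_t(x)^{\alpha-1}$ if $d=1<\alpha$.

**Theorem 1.** *Let $W\asymp\langle x\rangle^\beta$ with $\beta>\alpha$. Then $L$ has discrete spectrum and a heat kernel, and for all $x,y\in\mathbb R^d$,*
$$p(t,x,y)\asymp\begin{cases}h_t(x)h_t(y)\,\dfrac{b_t(x)^\alpha\, b_t(y)^\alpha}{t\,\big(b_t(x)+b_t(y)+\chi(x,y)\big)^{d+\alpha}},&0<t\le1,\\[3mm] e^{-\lambda_1t}\,h_1(x)h_1(y),&t\ge1.\end{cases}$$
*Moreover $\phi_1\asymp h_1$, and $\lambda_1>0$ if and only if $d>\alpha$.*

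**Corollary 2.** *Under the same assumptions:*

*(a) If $d>\alpha$ and $0\le\vartheta\le1$, then for $0<t\le1$,*
$$\sup_{x,y}\frac{p(t,x,y)}{(\phi_1(x)\phi_1(y))^\vartheta}\asymp t^{-\frac d\alpha-\frac{(d-\alpha)(2\alpha\vartheta-\beta)_+}{\alpha(\beta-\alpha)}}.$$

*(b) For all large $\lambda$, uniformly in $x$,*
$$\sum_{\lambda_n\le\lambda}\phi_n(x)^2\asymp\lambda^{d/\alpha}\,\ell_{1/\lambda}(x)^{\beta(\alpha-d)/\alpha}\Big(\frac{\ell_{1/\lambda}(x)}{\langle x\rangle}\Big)^{2(d-\alpha)_+}.$$

Part (a) contains both of Wang's kernel bounds for this operator. Integrating (b) against $\mu$ gives his eigenvalue bounds.

The next theorem treats general weights and has a converse. Put $\Phi(x,r)=r^{\alpha-d}\mu(B(x,r))$. Call $\mu$ *admissible* if it is doubling and, for some $c,\delta>0$,
$$\Phi(x,R)\ge c\,(R/r)^\delta\,\Phi(x,r)\qquad\text{for all $x$ and all }0<r\le R. \tag{2}$$

**Theorem 3.** *(a) Suppose $\mu$ is admissible, and choose $r_t(x)$ with $\Phi(x,r_t(x))\asymp t$. Then $L$ has a heat kernel, and for all $t>0$ and all $x,y$,*
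$$p(t,x,y)\asymp\frac{r_t(x)^\alpha\, r_t(y)^\alpha}{t\,\big(r_t(x)+r_t(y)+|x-y|\big)^{d+\alpha}}. \tag{3}$$

*(b) Conversely, let $d>\alpha$. Suppose $L$ has a heat kernel satisfying (3) for some positive function $r_t(x)$ such that $c(t/s)^{a_1}\le r_t(x)/r_s(x)\le C(t/s)^{a_2}$ for $s\le t$, with $a_1,a_2>0$. Then $\mu$ is admissible and $\Phi(x,r_t(x))\asymp t$.*

For example, let $W\asymp\langle x\rangle^\beta$ with $-\infty<\beta<\alpha\wedge d$. Then $\Phi(x,r)\asymp r^\alpha(\langle x\rangle+r)^{-\beta}$, so (3) holds with
$$r_t(x)^\alpha=t\,\big(\langle x\rangle\vee t^{1/(\alpha-\beta)}\big)^\beta .$$
Thus for $d>\alpha$ the heat kernel is determined for every real $\beta\ne\alpha$. At $\beta=\alpha$ the corresponding formula is false (Section 5). I do not treat $d=1\le\beta\le\alpha$, nor all of the irregular or exponentially growing weights for which [W] also proves (1).

Theorems 1 and 3(a) follow from a time-change theorem on metric measure spaces, Theorem 4 below. Conditions like (2) come from the study of time changes of diffusions [Ki, BM], and $r_t$ is an analogue of Shen's critical radius [Sh].

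## 2. A general time-change theorem

Let $(M,\rho)$ be a metric space with compact closed balls. Let $\sigma$ be a doubling Radon measure of full support, and put $V(x,r)=\sigma(B(x,r))$.

Let $X$ be a conservative $\sigma$-symmetric Feller process with Lévy system $J(x,y)\sigma(dy)\,ds$. Assume that it has a transition density $k(s,x,y)$, continuous in $(x,y)$, and that, with $\rho=\rho(x,y)$,
$$J(x,y)\asymp\frac1{V(x,\rho)\rho^\alpha},\qquad k(s,x,y)\asymp\frac{s}{V(x,s^{1/\alpha}+\rho)\,(s^{1/\alpha}+\rho)^\alpha}\quad(s>0). \tag{HK}$$
If $M$ is compact, it suffices to check this for $s\le1$, because $k(1,\cdot,\cdot)\asymp1$ implies $k(s,\cdot,\cdot)\asymp1$ for $s\ge1$.

Let $w:M\to(0,\infty)$ be Borel. Put
$$m=w\sigma,\qquad \Phi(x,r)=r^\alpha\,\frac{m(B(x,r))}{V(x,r)}.$$
Assume that $m$ is a doubling Radon measure and that (2) holds. Let $r_t(x)$ be the largest $r\in2^{\mathbb Z}$ with $\Phi(x,r)\le t$. Then $\Phi(x,r_t(x))\asymp t$, and this property determines $r_t$ up to constants.

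For $\kappa\ge0$ define
$$A_s=\int_0^sw(X_v)\,dv,\qquad T_t=\inf\{s:A_s>t\},\qquad P_tf(x)=\mathbb E_x\big[e^{-\kappa T_t}f(X_{T_t})\big].$$
I use the following standard fact [FOT, Theorem 6.2.1; CF, §5.2].

**(TC)** $P_t=e^{-tH}$ is a symmetric strongly continuous sub-Markovian semigroup on $L^2(m)$. Its form is that of $X$ killed at rate $\kappa$, with domain the extended Dirichlet space intersected with $L^2(m)$. A special standard core for $X$ remains a core.

**Theorem 4.** *$P_t$ has a heat kernel $p$ with respect to $m$. Put*
$$q(t,x,y)=\frac{r_t(x)^\alpha r_t(y)^\alpha}{t\,V(x,R)R^\alpha},\qquad R=r_t(x)+r_t(y)+\rho(x,y).$$

*(a) If $\kappa=0$, then $p\asymp q$ for all $t>0$.*

*(b) If $M$ is compact and $\kappa\ge0$, then $p\asymp q$ for $t\le1$. Moreover $H$ has discrete spectrum, its ground state is comparable to $1$, and $p\asymp e^{-\lambda_1t}$ for $t\ge1$.*

## 3. Proof of Theorem 4

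Write $m_t(x)=m(B(x,r_t(x)))$, so that $m_t(x)\asymp tV(x,r_t(x))/r_t(x)^\alpha$. Norms and inner products refer to $m$.

Fix $N>\delta$ such that $V(x,\cdot)$, $m(B(x,\cdot))$ and $\Phi(x,\cdot)$ increase by at most a factor $C(R/r)^N$ between radii $r\le R$. Put $\theta=1-\delta/N\in(0,1)$. Note that $r_{2t}\asymp r_t$.

Suppose that $\rho(x,z)\le D$ and that $\Lambda:=\Phi(x,D)/t$ is bounded below by a positive constant. Doubling gives $\Phi(z,D)\asymp\Lambda t$, and therefore
$$c\Lambda^{-1/\delta}\le \frac{r_t(z)}D\le C\Lambda^{-1/N},\qquad m_t(z)\ge c\Lambda^{-N/\delta}m(B(x,D)). \tag{4}$$
Take $u=1+\rho(x,z)/r_t(x)$ and $D=ur_t(x)$. Then $cu^\delta\le\Lambda\le Cu^N$, so for some $N'$,
$$cu^{-N'}\le \frac{r_t(z)}{r_t(x)}\le Cu^\theta,\qquad m_t(z)\ge cu^{-N'}m_t(x). \tag{5}$$

By (HK), $\mathbb P_x(\rho(x,X_s)\ge R/2)\le CsR^{-\alpha}$. The strong Markov property at the exit time $\tau_{B(x,R)}$ then gives
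$$\mathbb P_x(\tau_{B(x,R)}\le s)\le CsR^{-\alpha}. \tag{6}$$

Let $\Pi_rf(x)$ be the $m$-average of $f$ over $B(x,r)$, and put $\mathcal S_r=\sum_{j\ge0}2^{-j\delta}\Pi_{2^{-j}r}$. Since $k(s,x,y)\le C/V(x,s^{1/\alpha}+\rho(x,y))$, a dyadic decomposition gives
$$\int_0^{r^\alpha}k(s,x,y)\,ds\le C\sum_{j\ge0}\frac{(2^{-j}r)^\alpha}{V(x,2^{-j}r)}\mathbf 1_{B(x,2^{-j}r)}(y)+\frac{Cr^\alpha}{V(x,r)}.$$
Hence by (2), for $f\ge0$,
$$\mathbb E_x\int_0^{r^\alpha}f(X_s)\,dA_s\le C\Phi(x,r)\Big(\mathcal S_rf(x)+\frac{\|f\|_1}{m(B(x,r))}\Big). \tag{7}$$
In particular, from every starting point, $A$ is almost surely finite, continuous and strictly increasing.

### Step 1. The clock

**Lemma 5.** *Let $r=r_t(x)$, $U(s)=1+\rho(x,X_s)/r$ and $\eta=(1-\theta)\alpha/2$. For every $a\in(0,\alpha)$,*
$$\mathbb E_x\sup_{s\le T_t}U(s)^a\le C_a,\qquad \mathbb E_x\int_0^\infty e^{-A_s/t}U(s)^\eta\,ds\le Cr^\alpha. \tag{8}$$
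*In particular, $\mathbb E_xT_t\le Cr^\alpha$.*

*Proof.* Let $Z=\int_0^{r^\alpha}\mathbf 1_{B(x,r)}(X_s)\,dA_s$. By (HK), $\mathbb E_xZ\ge ct$. By (7), $\mathbb E_zZ\le Ct$ for $z\in B(x,r)$, so the Markov property gives $\mathbb E_xZ^2\le Ct^2$. The Paley–Zygmund inequality yields $c_0>0$, independent of $x$ and $t$, such that
$$\mathbb E_x\exp\big(-A_{r_t(x)^\alpha}/t\big)\le1-c_0.$$

Define stopping times by $S_0=0$ and $S_{n+1}=S_n+r_t(X_{S_n})^\alpha$. Then $\mathbb E_xe^{-A_{S_n}/t}\le(1-c_0)^n$. Also $S_n\to\infty$, because $r_t$ is locally bounded below.

Put $U_n^*=\sup_{S_n\le s\le S_{n+1}}U(s)$. Then $U_n^*\le U(S_n)+\Delta_n$, where
$$\Delta_n=r^{-1}\sup_{S_n\le s\le S_{n+1}}\rho(X_{S_n},X_s).$$
Fix $a<a'<\alpha$. By (6) and (5),
$$\mathbb E_x[\Delta_n^{a'}\mid\mathcal F_{S_n}]\le C\big(r_t(X_{S_n})/r\big)^{a'}\le CU(S_n)^{\theta a'}.$$
Since $\theta<1$, for every $\varepsilon>0$ we obtain
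$$\mathbb E_x[(U_n^*)^{a'}\mid\mathcal F_{S_n}]\le(1+\varepsilon)U(S_n)^{a'}+C_\varepsilon .$$
As $U(S_{n+1})\le U_n^*$, it follows that $\mathbb E_x(U_n^*)^{a'}\le C'_\varepsilon(1+\varepsilon)^n$. Hölder's inequality, with $\varepsilon$ small, gives
$$\sum_n\mathbb E_x\big[e^{-A_{S_n}/t}(U_n^*)^a\big]\le C\sum_n(1+\varepsilon)^{na/a'}(1-c_0)^{n(1-a/a')}\le C_a. \tag{9}$$

The first bound in (8) follows because $\mathbf 1_{\{S_n\le T_t\}}\le e^{1-A_{S_n}/t}$. For the second, use $S_{n+1}-S_n\le Cr^\alpha(U_n^*)^{\theta\alpha}$ and apply (9) with $a=\theta\alpha+\eta<\alpha$. ∎

### Step 2. The kernel and its time derivatives

**Lemma 6.** *There is a symmetric function $p$, satisfying Chapman–Kolmogorov everywhere, such that $P_t(x,dy)=p(t,x,y)\,m(dy)$ for every $x$. For each integer $l\ge0$,*
$$|\partial_t^lp(t,x,y)|\le C_l\,t^{-l}\big(m_t(x)m_t(y)\big)^{-1/2}. \tag{10}$$

*Proof.* Fix $t$ and put
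$$Qf(x)=\frac1t\int_0^\infty e^{-s/t}P_sf(x)\,ds=\frac1t\,\mathbb E_x\int_0^\infty e^{-\kappa s-A_s/t}f(X_s)\,dA_s .$$
Fix an integer $n>N/\delta$ and a point $x_0$. Let $r=r_t(x_0)$, $x\in B(x_0,nr)$ and $g=k(r^\alpha,x,\cdot)$. Split the last integral at $s=r^\alpha$. For $f\ge0$, (7), the Markov property and the symmetry of $Q$ give
$$Qf(x)\le C\mathcal S_rf(x)+\frac{C\|f\|_1}{m_t(x_0)}+\int f\,Q(g/w)\,dm.$$

By (HK), $g\le CV(x,r)^{-1}\sum_{j\ge0}2^{-j\alpha}\mathbf 1_{B(x,2^jr)}$. The strong Markov property at the entrance time of the ball, with (8) and (5), shows that for every $y$,
$$\mathbb E_y\int_0^\infty e^{-A_s/t}\mathbf 1_{B(x,2^jr)}(X_s)\,ds\le C\sup_{\rho(x,z)\le2^jr}r_t(z)^\alpha\le C2^{j\theta\alpha}r^\alpha.$$
Summing over $j$ gives $Q(g/w)\le Cr^\alpha/(tV(x,r))\le C/m_t(x_0)$. Hence
$$Qf\le C\mathcal S_rf+C\|f\|_1/m_t(x_0)\quad\text{on }B(x_0,nr).$$

Now $Q$ contracts $L^1$, $\mathcal S_r1\le C$, and $\mathcal S_rf(x)$ depends only on $f|_{B(x,r)}$. Iteration therefore gives
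$$Q^nf(x_0)\le C\mathcal S_r^nf(x_0)+C\|f\|_1/m_t(x_0).$$
The operators $\Pi_s$ contract $L^\infty$ and, by doubling, are uniformly bounded on $L^1$. In a product of them, use the local $L^1\to L^\infty$ bound for the factor of largest radius:
$$\Pi_{2^{-j_1}r}\cdots\Pi_{2^{-j_n}r}f(x_0)\le C2^{N\min_ij_i}\frac{\|f\|_1}{m_t(x_0)}\le C2^{\frac Nn\sum_i j_i}\frac{\|f\|_1}{m_t(x_0)}.$$
Since $N/n<\delta$, this is summable against $2^{-\delta\sum j_i}$. So for every $x$, the sub-probability measure $Q^n(x,\cdot)$ has a density $g_x\le C/m_t(x)$. In particular $\|g_x\|_2^2\le C/m_t(x)$.

For $f\in C_c(M)$ we have $Q^nP_sf(x)=\langle g_x,e^{-sH}f\rangle$. Apply $(1-t\partial_s)^n$ in the sense of distributions. Since $s\mapsto P_sf(x)$ is right-continuous, we get, for all $s>0$,
$$P_sf(x)=\langle p_{s,x},f\rangle,\qquad p_{s,x}:=(1+tH)^ne^{-sH}g_x .$$
Thus $p_{s,x}$ is a density of $P_s(x,\cdot)$, and $p_{s+v,x}=e^{-vH}p_{s,x}$. Choosing $t=s$ shows that $\|p_{s,x}\|_2^2\le C/m_s(x)$.

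Define $p(t,x,y)=\langle p_{s,x},p_{t-s,y}\rangle$, which does not depend on $s\in(0,t)$. It is symmetric, equals $p_{t,x}(y)$ for almost every $y$, and satisfies Chapman–Kolmogorov. Finally, $p(v,x,y)=\langle e^{-(v-t/2)H}p_{t/4,x},p_{t/4,y}\rangle$ for $v>t/2$, so the spectral theorem gives (10). ∎

We record a consequence. By Chapman–Kolmogorov, $p(t,x,y)=\mathbb E_xY$, where
$$Y=e^{-\kappa T_{t/2}}\,p(t/2,X_{T_{t/2}},y).$$
For a stopping time $S$, the strong Markov property gives
$$\mathbb E_x[Y\mid\mathcal F_S]=e^{-\kappa S}p(t-A_S,X_S,y)\quad\text{on }\{S\le T_{t/2}\}. \tag{11}$$

### Step 3. The mass of the kernel with respect to $\sigma$

Jumps land according to $\sigma$, not $m$. The next lemma takes the place of a pointwise bound on $1/w$.

**Lemma 7.** $\displaystyle\int p(t,x,y)\,\sigma(dy)\le C\,r_t(x)^\alpha/t.$

*Proof.* Let $r=r_t(x)$ and $E_j=\{y:2^j\le1+\rho(x,y)/r<2^{j+1}\}$ for $j\ge0$. Put
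$$f_j(v)=\frac t{r^\alpha}\int_{E_j}p(vt,x,y)\,\sigma(dy),\qquad \tfrac12\le v\le1.$$
By (8),
$$\int_{1/2}^1f_j\le r^{-\alpha}\int_0^tP_s(\mathbf 1_{E_j}/w)(x)\,ds\le r^{-\alpha}\,\mathbb E_x\int_0^{T_t}\mathbf 1_{E_j}(X_s)\,ds\le C2^{-j\eta}.$$
By (10), (5) and doubling, $|f_j^{(l)}|\le C_l2^{jN''}$, where $N''=N+N'/2$ does not depend on $l$.

Taylor's formula and the equivalence of norms on polynomials of degree less than $l$ give, for $0<\varepsilon\le\frac12$,
$$f_j(1)\le C_l\Big(\varepsilon^{-1}\int_{1-\varepsilon}^1f_j+\varepsilon^l\sup|f_j^{(l)}|\Big).$$
Take $\varepsilon=2^{-1-j\eta/2}$ and $l\ge1+2N''/\eta$. Then $f_j(1)\le C2^{-j\eta/2}$. Sum over $j$. ∎

### Step 4. The upper bound

Put $D=\rho(x,y)$ and $\Lambda=\Phi(x,D)/t$, with $\Lambda=0$ if $x=y$. For $\nu\ge0$ consider the statement
$$p(t,x,y)\le C(1+\Lambda)^\nu q(t,x,y)\quad\text{for all }t,x,y. \tag{$H_\nu$}$$

If $\Lambda\le1$, then $D\le Cr_t(x)$. In that case $q\asymp1/m_t(x)\asymp1/m_t(y)$, and (10) gives $p\le Cq$. If $\Lambda>1$, then by (4),
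$$q(t,x,y)\asymp\frac{r_t(x)^\alpha r_t(y)^\alpha}{tV(x,D)D^\alpha}\ge\frac{c\Lambda^{-2\alpha/\delta}}{m(B(x,D))}.$$
So (10) and (4) give $(H_\nu)$ with $\nu=(N+2\alpha)/\delta$.

We show that $(H_\nu)$ implies $(H_{\nu'})$ with $\nu'=(\nu-\frac\alpha{2N})_+$. Finitely many applications then give $(H_0)$.

Assume $\Lambda>1$. The balls $B(x,D/4)$ and $B(y,D/4)$ are disjoint, so $p(t,x,y)\le I(x,y)+I(y,x)$, where
$$I(x,y)=\int_{B(x,D/4)^c}p(t/2,x,z)\,p(t/2,z,y)\,m(dz).$$
Let $\tau=\tau_{B(x,D/4)}$. By (11),
$$I(x,y)\le\mathbb E_x\big[p(t-A_\tau,X_\tau,y);\ \tau\le T_{t/2}\big].$$
We split this expectation according to the position of $X_\tau$.

*The event $X_\tau\notin B(x,D/2)$.* By the Lévy system and Lemmas 5 and 7, its contribution is at most
$$\frac{C\,\mathbb E_xT_{t/2}}{V(x,D)D^\alpha}\sup_{t/2\le s\le t}\int p(s,z,y)\,\sigma(dz)\le Cq(t,x,y).$$

*The event $X_\tau\in B(x,D/2)$.* For $z\in B(x,D/2)$ and $s\in[t/2,t]$ we have $\rho(z,y)\asymp D$. So $(H_\nu)$ gives
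$$p(s,z,y)\le C\Lambda^\nu\big(r_t(z)/r_t(x)\big)^\alpha q(t,x,y).$$
By (8), $\mathbb P_x(\tau\le T_{t/2})\le C(r_t(x)/D)^a$ for each $a<\alpha$. By (4), the contribution is therefore at most
$$C\Lambda^\nu\Big(\frac{r_t(x)}D\Big)^{a-\alpha}\sup_{z\in B(x,D/2)}\Big(\frac{r_t(z)}D\Big)^\alpha q\le C\Lambda^{\nu+(\alpha-a)/\delta-\alpha/N}q.$$
Choose $a$ with $\alpha-a=\alpha\delta/(2N)$.

The term $I(y,x)$ is estimated in the same way, since $q$ and $\Lambda$ are symmetric up to constants. This proves $(H_{\nu'})$, and hence $p\le Cq$. In particular,
$$p(t,x,y)\le Cq(t,x,y)\le C/m_t(y)\quad\text{for all }t,x,y. \tag{12}$$

### Step 5. Continuity and the near-diagonal lower bound

Let $z\in M$, $0<\varepsilon\le1$ and $0<s\le(\varepsilon^2r_t(z))^\alpha$. Put $\tau=\tau_{B(z,\varepsilon r_t(z))}$ and $\gamma=\alpha\wedge\delta$. By (6), $\mathbb P_z(\tau\le s)\le C\varepsilon^\alpha$. By (7) and (2), $\mathbb E_zA_{s\wedge\tau}\le C\varepsilon^\delta t$. So the event $G=\{s<\tau\wedge T_{t/2}\}$ satisfies
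$$\mathbb P_z(G^c)\le C\varepsilon^\gamma. \tag{13}$$

Apply (11) with $S=s\wedge\tau\wedge T_{t/2}$. On $G$, replace $t-A_s$ by $t$ using (10) with $l=1$. Control the event $G^c$ and the factor $e^{-\kappa s}$ by (12). This gives
$$\Big|p(t,z,y)-\int k(s,z,v)\,p(t,v,y)\,\sigma(dv)\Big|\le C(\varepsilon^\gamma+\kappa s)\Big(\frac1{m_t(y)}+\frac1{m_t(z)}\Big). \tag{14}$$

By Scheffé's lemma, $z\mapsto k(s,z,\cdot)$ is continuous into $L^1(\sigma)$. So (12) and (14) show that $p(t,z,y)$ is continuous in $z$, locally uniformly in $y$. Symmetry and (10) give joint continuity.

From now on assume that $\kappa=0$, or that $M$ is compact and $t\le1$. In both cases $\kappa r_t^\alpha\le C$.

Let $r=r_t(y)$. By Lemma 5, for a large constant $K$,
$$\mathbb P_y\big(T_{t/2}\le Kr^\alpha,\ X_{T_{t/2}}\in B(y,Kr)\big)\ge\tfrac12.$$
Hence $P_{t/2}\mathbf 1_{B(y,Kr)}(y)\ge c$. Cauchy–Schwarz and doubling give $p(t,y,y)\ge c/m_t(y)$.

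By (5), there is $c_1\in(0,1)$ with $r_t\ge c_1r$ on $B(y,r)$. Take $s=(c_1\varepsilon^2r)^\alpha$ and $\rho(z,y)\le s^{1/\alpha}$. By (HK), $k(s,z,\cdot)\ge c_2k(s,y,\cdot)$, with $c_2$ independent of $\varepsilon$. Applying (14) at both $z$ and $y$ gives
$$p(t,z,y)\ge c_2\,p(t,y,y)-C\varepsilon^\gamma/m_t(y).$$
Fix $\varepsilon$ small. Since $r_{t/2}\asymp r_t$, there is $\varepsilon_0>0$ such that
$$p(t',z,y)\ge c/m_t(y)\qquad\text{for }t/2\le t'\le t,\quad\rho(z,y)\le\varepsilon_0r_t(y). \tag{15}$$

### Step 6. The full lower bound and large times

If $D=\rho(x,y)\le\varepsilon_0(r_t(x)\vee r_t(y))$, then (15), (12) and symmetry give $p\ge cq$.

Otherwise we use the usual one-jump argument, as in [CK]. Let $B=B(x,\varepsilon_0r_t(x)/3)$ and $B'=B(y,\varepsilon_0r_t(y)/3)$. Distances between points of these two balls are comparable to $D$. Apply (11) at $\tau_B$ and keep only the event $\{\tau_B\le T_{t/2},\,X_{\tau_B}\in B'\}$. By (15) and the Lévy system,
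$$p(t,x,y)\ge\frac c{m_t(y)}\cdot\frac{\sigma(B')}{V(x,D)D^\alpha}\;\mathbb E_x\int_0^{\tau_B\wedge T_{t/2}}e^{-\kappa s}\,ds.$$
By (13) with a small fixed $\varepsilon$, the expectation is at least $cr_t(x)^\alpha$. Also $\sigma(B')/m_t(y)\asymp r_t(y)^\alpha/t$. Hence $p\ge cq$.

Finally, let $M$ be compact. Then $r_1\asymp1$, so $p(1,\cdot,\cdot)\asymp1$. Thus $P_1$ is Hilbert–Schmidt and positivity improving. Its positive ground state satisfies $\varphi=e^{\lambda_1}P_1\varphi\asymp1$. For $t\ge1$,
$$p(t,x,y)=P_{t-1}[p(1,\cdot,y)](x)\asymp P_{t-1}\varphi(x)\asymp e^{-\lambda_1t}.$$
This proves Theorem 4. ∎

## 4. Proofs of Theorem 1 and Corollary 2

Besides (TC), I use three published results, each for $0<\alpha<2$.

* **(F1)** [CK, Theorem 1.1]. On a Euclidean $d$-sphere with surface measure, consider the pure-jump form with kernel $c|x-y|^{-d-\alpha}$ and domain $H^{\alpha/2}$. It defines a conservative Feller process with a continuous density satisfying (HK) for $s\le1$.
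* **(F2)** [CKW, Theorem 1.13, Remarks 1.7 and 1.12(iii)]. On an unbounded space with volume doubling and reverse doubling, consider a regular pure-jump Dirichlet form with $J\asymp1/(V(x,\rho)\rho^\alpha)$. It is conservative and has a continuous density satisfying (HK).
* **(F3)** [CF, (6.5.4)]. For $d=1\le\alpha$, the extended Dirichlet space of the stable process consists of all almost everywhere finite $u$ with $\mathcal E(u)<\infty$.

Let $M=\mathbb R^d\cup\{\infty\}$. With the chordal metric $\chi$, this is a Euclidean sphere of diameter $1$. Its surface measure is $\omega=\langle x\rangle^{-2d}dx$. Put $\xi(x)=\chi(x,\infty)=1/\langle x\rangle$. For $\gamma>-d$ and $0<b\le1$, considering the cases $b\le\xi(x)/2$ and $b>\xi(x)/2$ gives
$$\int_{\chi(x,y)<b}\xi(y)^\gamma\,\omega(dy)\asymp b^d(\xi(x)+b)^\gamma. \tag{16}$$

Put $F_x(b)=b^\alpha(\xi(x)+b)^{\beta-2\alpha}$. This function satisfies (2) with $\delta=\alpha\wedge(\beta-\alpha)$. Direct substitution gives, for $t\le1$,
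$$F_x(b_t(x))\asymp t,\qquad \xi(x)+b_t(x)\asymp1/\ell_t(x). \tag{17}$$
In both cases below we take $J=c_{d,\alpha}\chi^{-d-\alpha}$.

### The case $d\ge\alpha$

Take $\rho=\chi$ and $\sigma=\omega$. By (F1), (HK) holds.

Let $h=\langle x\rangle^{\alpha-d}$. The classical equation for the Sobolev extremal [Li] is
$$(-\Delta)^{\alpha/2}h=\kappa\langle x\rangle^{-d-\alpha},$$
with a constant $\kappa>0$ when $d>\alpha$. When $d=\alpha=1$, it holds with $h=1$ and $\kappa=0$.

As in the ground state representation of [FLS], write $h_x=h(x)$, $u_x=u(x)$, and use the identity
$$(h_xu_x-h_yu_y)^2=h_xh_y(u_x-u_y)^2+(h_x-h_y)(h_xu_x^2-h_yu_y^2).$$
For $u\in C_c^\infty(\mathbb R^d)$ it gives
$$\mathcal E(hu)=\frac12\iint(u(x)-u(y))^2J(x,y)\,\sigma(dx)\sigma(dy)+\kappa\int u^2\,d\sigma. \tag{18}$$

Take $m=h^2\mu\asymp\xi^{\beta-2\alpha}\omega$. Since $\beta-2\alpha>-d$, (16) shows that $m$ is doubling and that $\Phi(x,b)\asymp F_x(b)$. Theorem 4 applies, and $r_t\asymp b_t$ by (17). Thus $h(x)h(y)q(t,x,y)$ is comparable to the small-time expression in Theorem 1.

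### The case $d=1<\alpha$

Take $h=1$, $\kappa=0$, $\sigma=\xi^{\alpha-1}\omega$ and $m=\mu\asymp\xi^{\beta-2}\omega$. Then
$$J(x,y)\,\sigma(dx)\sigma(dy)=c_{1,\alpha}|x-y|^{-1-\alpha}\,dx\,dy,$$
so (18) holds again.

Let $\rho$ be the length metric on the circle $M$ with line element $\xi^{1/\alpha-1}\omega$. Put $g_x(b)=b(\xi(x)+b)^{1/\alpha-1}$. Estimate (16) also holds for arcs of length $b$ containing $x$. Hence
$$\rho(x,y)\asymp g_x(\chi(x,y)),\qquad (b'/b)^{1/\alpha}\le \frac{g_x(b')}{g_x(b)}\le b'/b\quad(b\le b').$$
So the $\rho$-ball of radius $g_x(b)$ about $x$ lies between the chordal balls of radii $cb$ and $Cb$. By (16), $\sigma$ and $m$ are doubling for $\rho$, and for $b\le C$,
$$V(x,g_x(b))\,g_x(b)^\alpha\asymp b^{1+\alpha},\qquad \Phi(x,g_x(b))\asymp F_x(b). \tag{19}$$
This proves (2) and the bound on $J$ in (HK).

*Construction of $X$.* Write $(M,\rho)=\mathbb R/l_0\mathbb Z$ and lift $\sigma$ to a periodic measure $\tilde\sigma$ on $\mathbb R$. This measure is doubling. It is also reverse doubling, since $\mathbb R$ is connected and unbounded. On the covering line put
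$$J_0(x,y)=\frac1{\tilde\sigma([x\wedge y,x\vee y])\,|x-y|^\alpha},\qquad \tilde J(x,y)=\frac{J_0(x,y)\,J(x,y)}{\sum_{n\in\mathbb Z}J_0(x,y+nl_0)}.$$
Then $\tilde J$ is symmetric and comparable to $J_0$. So (F2) applies to the closure of its form on compactly supported Lipschitz functions.

The resulting process is invariant under translation by $l_0$. Its projection $X$ to $M$ is therefore a conservative symmetric Feller process, with jump kernel $J$ and density $k=\sum_n\tilde k(s,x,y+nl_0)$. For $s\le1$, the term from the nearest lift has the size required in (HK), which is at least $cs$. The other terms sum to $O(s)$. So (HK) holds.

In particular $k\le CsJ$. The Dirichlet form of $X$ is
$$\lim_{s\to0}\frac1{2s}\iint(u(x)-u(y))^2k(s,x,y)\,\sigma(dx)\sigma(dy).$$
It is at most $C\mathcal E(u)$, and its jump part is $\mathcal E$. Hence its domain is $\{u\in L^2(\sigma):\mathcal E(u)<\infty\}$. By (F3) and (TC), $C_c^\infty(\mathbb R)$ is dense in this domain. For such $u$, the bound $k\le CsJ$ makes the contribution near the diagonal small, uniformly in $s$. So there is no local part, and the form of $X$ is $\mathcal E$.

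*The estimate.* Theorem 4 now applies. By (17) and (19), $r_t(x)\asymp g_x(b_t(x))$, so
$$r_t(x)^\alpha\asymp b_t(x)^\alpha\,\ell_t(x)^{\alpha-1}.$$
Let $b=b_t(x)+b_t(y)+\chi(x,y)$. Since $g_x(b)\asymp g_y(b)$, we have $R\asymp g_x(b)$. By (19), $V(x,R)R^\alpha\asymp b^{1+\alpha}$. So $q$ is again comparable to the small-time expression in Theorem 1.

### Identification of the operator

In both cases, (TC) shows that the $\chi$-Lipschitz functions on $M$ form a core for the form of $H$. We check that $C_c^\infty(\mathbb R^d)$ is also a core.

Let $\zeta_n=\zeta(\cdot/n)$, where $\zeta\in C_c^\infty(\mathbb R^d)$ equals $1$ near $0$. If $d\ge\alpha$, then $1-\zeta_n$ is $Cn$-Lipschitz for $\chi$ and is supported in a chordal ball of radius $C/n$. So the jump energy of $\zeta_n$ is $O(n^{\alpha-d})$. If $d=1<\alpha$, scaling gives energy $O(n^{1-\alpha})$.

Hence, for Lipschitz $u$, the functions $u\zeta_n$ have bounded energy and converge to $u$ in $L^2(m)$. By the Banach–Saks theorem, suitable convex combinations converge in the form norm. Mollifying them proves the claim.

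By (18), the unitary map $u\mapsto hu$ from $L^2(m)$ to $L^2(\mu)$ therefore carries $H$ to $-L$. The heat kernel of $L$ is $h(x)h(y)$ times that of $H$, and Theorem 4(b) gives the stated estimates. If $\kappa>0$, then (18) gives $\lambda_1>0$. If $\kappa=0$, constants have zero energy, so $\lambda_1=0$. This proves Theorem 1. ∎

### Proof of Corollary 2

For $t\le1$, Theorem 1 gives
$$p(t,x,x)\asymp t^{-d/\alpha}\,\ell_t(x)^{\beta(\alpha-d)/\alpha}\big(\ell_t(x)/\langle x\rangle\big)^{2(d-\alpha)_+}. \tag{20}$$

(a) Since $p(t,x,y)^2\le p(t,x,x)p(t,y,y)$, it suffices to take the supremum on the diagonal. Multiply the right side of (20) by $\langle x\rangle^{2\vartheta(d-\alpha)}$. For $\langle x\rangle\le t^{-1/(\beta-\alpha)}$ the result is $t^{-d/\alpha}\langle x\rangle^{(d-\alpha)(2\alpha\vartheta-\beta)/\alpha}$. Beyond that radius it is nonincreasing in $\langle x\rangle$. This proves (a).

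(b) Denote the sum by $\Sigma$. We have $p(t,x,x)=\sum_ne^{-\lambda_nt}\phi_n(x)^2$. Therefore $\Sigma\le e\,p(1/\lambda,x,x)$, and
$$p(K/\lambda,x,x)\le\Sigma+e^{-K/2}\,p(K/(2\lambda),x,x).$$
By (20), $p(t/2,x,x)\le Cp(t,x,x)$ for $t\le1$. For a large fixed $K$ and $\lambda\ge K$, the last term can be absorbed on the left. Hence $\Sigma\asymp p(1/\lambda,x,x)$. ∎

## 5. Proof of Theorem 3, and the critical exponent

Part (a) is Theorem 4(a) for the stable process on $\mathbb R^d$, with $w=1/W$.

For (b), choose $\Psi(x,r)$ with $r_{\Psi(x,r)}(x)\asymp r$. The hypothesis gives upper and lower power bounds on $\Psi(x,R)/\Psi(x,r)$, with positive exponents. It therefore suffices to show that $\Phi\asymp\Psi$.

A time change preserves the Green function, so
$$\int_0^\infty p(t,x,y)\,dt=c|x-y|^{\alpha-d}$$
almost everywhere. The function $r_1(x)^{\alpha-d}\asymp p(1,x,x)$ is locally bounded above and below. By (3) and dominated convergence, the identity holds for all $x\ne y$.

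Put $D=|x-y|$ and $\psi(u)=u^\alpha(1+u)^{-(d+\alpha)/2}$. Then (3) gives
$$c\le\int_0^\infty \psi\big(r_t(x)/D\big)\,\psi\big(r_t(y)/D\big)\,\frac{dt}t .$$
Since $d>\alpha$, there is $\varepsilon>0$ with $\psi(r_t(x)/D)\le Ce^{-\varepsilon|\log(t/\Psi(x,D))|}$, and likewise for $y$. The displayed inequality therefore forces $\Psi(x,D)\asymp\Psi(y,D)$.

If $|x-y|\le r$, compare both points with a point $z$ satisfying $|z-x|=2r$. This gives $\Psi(x,r)\asymp\Psi(y,r)$. Consequently $r_t\asymp r_t(x)$ on $B(x,r_t(x))$.

Now let $r=r_t(x)$ and $P=r^{\alpha-d}/t$. By (3), $p(t,x,\cdot)\ge cP$ on $B(x,r)$. Since $\int p(t,x,\cdot)\,d\mu\le1$, we get $\mu(B(x,r))\le C/P$.

Also by (3), $p(t,x,y)\le CP(1+|x-y|/r)^{-d}$. Hence
$$cP\le p(2t,x,x)=\int p(t,x,y)^2\,\mu(dy)\le CP^2\mu(B(x,Kr))+CK^{-d}P .$$
For a large fixed $K$, this gives $\mu(B(x,Kr))\ge c/P$. The two volume bounds and the scaling of $\Psi$ give $\Phi\asymp\Psi$. ∎

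**The critical exponent.** Let $d>\alpha$ and $W\asymp\langle x\rangle^\alpha$. Then $\mu$ is doubling and (2) holds with $\delta=0$. For $t\le1$, the radius $r_t(x)=t^{1/\alpha}\langle x\rangle$ satisfies $\Phi(x,r_t(x))\asymp t$. Nevertheless, (3) fails with this radius, even when restricted to $t\le1$.

Indeed, (3) would give $p(t,z,y)\asymp\langle z\rangle^\alpha\langle y\rangle^{-d}$ for $|z|\le|y|$ and $t\in\{\frac12,1\}$. Chapman–Kolmogorov would then imply
$$C\langle y\rangle^{-d}\ge p(1,0,y)\ge c\,\langle y\rangle^{-d}\int_{|z|\le|y|}\langle z\rangle^{-d}\,dz,$$
which is false as $|y|\to\infty$.

## References

* [BM] M. T. Barlow, M. Murugan, Stability of the elliptic Harnack inequality, *Ann. of Math.* 187 (2018).
* [BS] M. Sh. Birman, M. Z. Solomyak, *Quantitative Analysis in Sobolev Imbedding Theorems and Applications to Spectral Theory*, AMS, 1980.
* [CF] Z.-Q. Chen, M. Fukushima, *Symmetric Markov Processes, Time Change, and Boundary Theory*, Princeton, 2012.
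* [CK] Z.-Q. Chen, T. Kumagai, Heat kernel estimates for stable-like processes on $d$-sets, *Stochastic Process. Appl.* 108 (2003).
* [CKW] Z.-Q. Chen, T. Kumagai, J. Wang, Stability of heat kernel estimates for symmetric non-local Dirichlet forms, *Mem. Amer. Math. Soc.* 271 (2021); arXiv:1604.04035.
* [CKSV] S. Cho, P. Kim, R. Song, Z. Vondraček, Heat kernel estimates for Markov processes with blowing-up jump kernels, preprint; and its sequel, arXiv:2611.30172.
* [FLS] R. L. Frank, E. H. Lieb, R. Seiringer, Hardy–Lieb–Thirring inequalities for fractional Schrödinger operators, *J. Amer. Math. Soc.* 21 (2008).
* [FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
* [GHH] A. Grigor'yan, E. Hu, J. Hu, Off-diagonal lower estimates and Hölder regularity of the heat kernel, *Asian J. Math.* 27 (2023).
* [Ki] J. Kigami, Volume doubling measures and heat kernel estimates on self-similar sets, *Mem. Amer. Math. Soc.* 199 (2009).
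* [Li] E. H. Lieb, Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities, *Ann. of Math.* 118 (1983).
* [Mu] M. Murugan, A simplified characterization of stable-like heat kernel estimates, arXiv:2602.06388.
* [Sh] Z. Shen, On fundamental solutions of generalized Schrödinger operators, *J. Funct. Anal.* 167 (1999).
* [W] J. Wang, Compactness and density estimates for weighted fractional heat semigroups, arXiv:1805.04135.
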